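\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\fil}{fill}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Symp}{Sp}
\def\UBC#1{$#1$-$\mathrm{UBC}$}
\def\svp#1{\|#1\|_{(\F_p)}}
\def\ucov#1{\widetilde{#1}}

\title[The UBC over $\F_p$ and over $\Z$]
      {The uniform boundary condition\\ over $\F_p$ and over $\Z$}
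\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Over the reals, null-homologous singular cycles in spaces with
  amenable fundamental group have fillings of linear size. We study
  this uniform boundary condition for coefficients that do not allow
  for averaging. Over~$\F_p$, we prove it for aspherical spaces with
  virtually polycyclic fundamental group and for simply connected
  finite complexes, with constants that are uniform in infinite
  families. As a consequence, $\F_p$-simplicial volume satisfies a
  glueing estimate along tori and a version of Gromov's main
  inequality for aspherical manifolds, is bounded on non-negatively
  curved manifolds of a given dimension, and is comparable to the
  volume of hyperbolic $3$-manifolds. Over~$\Z$, a complex of finite
  type with elementary amenable or linear fundamental group satisfies
  the uniform boundary condition in all degrees if and only if all of
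  its homotopy groups are finite.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A normed chain complex satisfies the \emph{uniform boundary condition}
in degree~$n$ (\UBC n) if each null-homologous $n$-cycle bounds a
chain whose norm is at most a fixed multiple of the norm of the cycle.
Matsumoto and Morita showed that the real singular chain complex of a
space with amenable fundamental group has this property~\cite{mm}.
Fauser and L\"oh found a geometric proof for aspherical spaces and
derived integral versions, in which the filling lives on a finite
covering or is parametrised by a probability space~\cite{fl}. They
asked whether the integral singular chain complex of an aspherical
space with amenable fundamental group itself satisfies the uniform
boundary condition~\cite[Question~9.4]{fl}.

All of these arguments average over the fundamental group. Here, we
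consider the coefficients $\F_p$ and~$\Z$, where such averages are not
available, and we change neither the space nor the coefficients when
filling. The two cases turn out to behave in opposite ways.

Throughout, $p$ is a prime, and the norm of an $\F_p$-chain is the
number of its simplices. A group has \emph{size at most~$s$} if it has
a subnormal series of length at most~$s$ in which every factor is
cyclic or has order at most~$s$. Thus, the groups of finite size are
the virtually polycyclic groups. A connected CW-complex~$M$ has
\emph{$p$-size at most~$s$} if $\pi_1(M)$ has size at most~$s$, the
total homology~$H_*(\ucov M;\Z)$ of the universal covering is finitely
generated, and $\dim H_*(\ucov M;\F_p) \leq s$.

\begin{thm}[UBC for $\F_p$-coefficients]\label{mainthm:fp}
  For all~$n,s \in \N$ there is a constant~$K = K(n,s,p)$ such that
  every connected CW-complex~$M$ of $p$-size at most~$s$ has the
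  following properties:
  \begin{enumerate}
  \item Every null-homologous cycle~$c \in C_n(M;\F_p)$ is the boundary
    of a chain~$b$ with~$|b| \leq K \cdot |c|$.
  \item Every class in~$H_n(M;\F_p)$ contains a cycle~$c$
    with~$|c| \leq K$.
  \end{enumerate}
\end{thm}

For example, one constant works for all nilmanifolds of a given
dimension. The proof has three steps:
\begin{enumerate}
\item We interpret bounded sequences of chains as chains on an
  ultraproduct of singular simplicial sets.
\item We show that $\F_p$-homology commutes with this ultraproduct
  (fibration lemma). The basic case is the circle, where we use that
  the ultrapower of~$\Z$ modulo~$\Z$ is a rational vector space.
\item We turn the resulting bounds into linear bounds (linearisation
  lemma; here, finiteness of the homology is essential).
\end{enumerate}
Amenability alone does not suffice: The uniform boundary condition
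over~$\F_p$ fails for infinite elementary abelian $p$-groups
(Proposition~\ref{prop:infrank}).

Over~$\Z$, the answer to the question of Fauser and L\"oh is negative.
For the $2$-torus, this is implicit in the work of Bertolotti and
Frigerio on integral filling volumes~\cite{bf}; higher-dimensional
tori were studied by Bertolotti and Hadziosmanovic~\cite{bh}. These
results rely on self-homeomorphisms with exponential growth. We show
that the failure is a general phenomenon:

\begin{thm}[integral UBC]\label{mainthm:z}
  Let $M$ be a connected CW-complex of finite type whose fundamental
  group is elementary amenable or linear over some field. Then the
  following are equivalent:
  \begin{enumerate}
  \item The complex~$C_*(M;\Z)$ satisfies \UBC n for all~$n \in \N$.
  \item All homotopy groups of~$M$ are finite.
  \end{enumerate}
  If $\pi_1(M)$ is infinite, then already \UBC 2 fails.
\end{thm}

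In particular, no closed manifold of positive dimension with such a
fundamental group satisfies the integral condition in all degrees.
The circle satisfies it in degree~$1$~\cite[Proposition~9.1]{fl}, but
in no higher degree. For a natural family of cycles on the circle, we
compute the filling norm up to constants
(Proposition~\ref{prop:circle}).

%%%%%%%%%
\subsection*{Applications}

The \emph{$\F_p$-simplicial volume}~$\svp M$ of an oriented closed
connected manifold~$M$ is the minimal number of simplices in a
fundamental cycle with $\F_p$-coefficients. L\"oh introduced this
invariant, proved that it bounds the $\F_p$-Betti numbers, and asked
for its geometric meaning~\cite{loehfp}. By Theorem~\ref{mainthm:fp},
for simply connected manifolds of a given dimension, $\svp M$ is in
turn bounded by a function of the total $\F_p$-Betti number. Moreover,
we obtain estimates under lower curvature bounds that allow for
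collapsing. Let $\cov(M)$ be the minimal number of balls of radius~$1$
that cover~$M$.

\begin{thm}[lower curvature bounds]\label{mainthm:curv}
  For each~$n \in \N_{\geq 2}$ there is a constant~$C = C(n,p)$ such
  that all oriented closed connected Riemannian $n$-manifolds~$M$
  satisfy:
  \begin{enumerate}
  \item If $M$ is aspherical and $\Ric \geq -(n-1)$, then
    $\svp M \leq C \cdot \cov(M)$.
  \item If $M$ has non-negative sectional curvature, then
    $\svp M \leq C$.
  \end{enumerate}
\end{thm}

The first part is an analogue of Gromov's main inequality for real
simplicial volume~\cite{vbc}. For fixed~$p$, the second part upgrades
Gromov's Betti number bound~\cite{gromovbetti} (which we use) to a
bound on fundamental cycles. Both parts are false over~$\Z$
(Remark~\ref{rem:sharp}). We also prove a glueing estimate along tori
that is independent of the glueing maps
(Proposition~\ref{prop:glueing}). It has the following consequence,
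where $v_3$ is the volume of the regular ideal tetrahedron:

\begin{cor}[hyperbolic $3$-manifolds]\label{maincor:hyp}
  There is a constant~$C_p$ such that all oriented closed connected
  hyperbolic $3$-manifolds~$M$ satisfy
  \[ \frac{\vol(M)}{v_3} \leq \svp M \leq C_p \cdot \vol(M).
  \]
\end{cor}

The method has limitations. It gives no explicit constants in
Theorem~\ref{mainthm:fp}, and Theorem~\ref{mainthm:z} does not cover
all amenable groups. Our results also do not decide when vanishing of
simplicial volume implies vanishing of integral foliated simplicial
volume, the problem that motivated~\cite{fl}.

%%%%%%%%%
\subsection*{Related work}

Beke related bounds on fillings in bar complexes to the
Friedlander--Milnor conjecture~\cite{beke}. Our passage from bounded
fillings to ultraproducts and to generic points follows the same
principle. The use of divisibility goes back to Milnor's treatment of
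solvable Lie groups~\cite{milnorlie}. Determinant estimates similar to
those in Lemma~\ref{lem:relation} appear in the work of Agol and
Liu~\cite{agolliu}. Lemma~\ref{lem:nerve} is modelled on Gromov's use
of amenable covers~\cite{vbc} and on the rebuilding technique of
Ab\'ert, Bergeron, Fr\k{a}czyk, and Gaboriau~\cite{abfg}.

%%%%%%%%%%
\subsection*{Organisation of this article}

We fix notation in Section~\ref{sec:ubc}. The fibration lemma and the
linearisation lemma are established in Section~\ref{sec:keylemmas} and
applied to Theorem~\ref{mainthm:fp} in Section~\ref{sec:fp}. Integral
fillings on spheres are the subject of Section~\ref{sec:spheres}, and
the proof of Theorem~\ref{mainthm:z} is completed in
Section~\ref{sec:linear}. Sections~\ref{sec:glueing}
and~\ref{sec:curv} contain the applications.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The uniform boundary condition}\label{sec:ubc}

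We use unnormalised chain complexes of simplicial sets. For a space,
we take its singular simplicial set; for a group, we take its nerve,
which gives the bar complex. If $c = \sum_{j=1}^m a_j \cdot \sigma_j$
with pairwise different simplices and non-zero coefficients, then we set
\[ |c| := \sum_{j=1}^m |a_j| \quad\text{over~$\Z$}
   \qquad\text{and}\qquad
   |c| := m \quad\text{over~$\F_p$}.
\]
Simplicial maps do not increase these norms, and
$|\partial c| \leq (n+1) \cdot |c|$ holds for all $n$-chains~$c$.

\begin{defi}[filling norm, UBC~\cite{mm}]
  The \emph{filling norm} of a null-homologous cycle~$c$ is
  \[ \fil(c) := \min \bigl\{ |b| \bigm| \partial b = c \bigr\}.
  \]
  The chain complex satisfies \emph{\UBC n} if there is
  a~$K \in \R_{>0}$ with $\fil(c) \leq K \cdot |c|$ for all
  null-homologous $n$-cycles~$c$.
\end{defi}

\begin{rem}[size]\label{rem:size}
  Subgroups and quotients of a group of size at most~$s$ have size at
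  most~$s$. If a group has a subgroup of index at most~$d$ and size at
  most~$s$, then passing to the normal core shows that the group has
  size at most~$\max(s+1,d!)$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The fibration lemma and the linearisation lemma}\label{sec:keylemmas}

%%%%%%%
\subsection{Ultraproducts}

We fix a non-principal ultrafilter~$\U$ on~$\N$. Conditions on
sequences, such as boundedness, are only required to hold on some set
in~$\U$. The ultraproduct of a sequence~$(X_i)_{i \in \N}$ is denoted
by~$X_\U$ or~$\prod_\U X_i$. Ultraproducts of abelian groups preserve
exactness.

Ultraproducts of simplicial sets are formed degreewise. A map from a
finite simplicial set to~$X_\U$ is the same as a sequence of maps to
the~$X_i$, up to equality on a set in~$\U$. Hence, ultraproducts
preserve Kan fibrations, connected Kan complexes, and homotopy
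equivalences between Kan complexes. For pointed Kan complexes, we have
$\pi_j(X_\U) \cong \prod_\U \pi_j(X_i)$.

Let $A_i$ be local systems of $\F_p$-vector spaces of bounded
dimension on the~$X_i$. Their stalkwise ultraproduct is a local
system~$A_\U$ on~$X_\U$. Choosing representatives of simplices and
coefficients defines a natural chain map
\begin{equation}\label{eq:theta}
  C_*(X_\U;A_\U) \longrightarrow \prod\nolimits_\U C_*(X_i;A_i).
\end{equation}
This map is injective, because finitely many different simplices
of~$X_\U$ have different representatives on a set in~$\U$. Its image
consists of the sequences of chains with a bounded number of simplices.
In homology, we obtain maps
\[ \theta \colon H_j(X_\U;A_\U)
   \longrightarrow \prod\nolimits_\U H_j(X_i;A_i).
\]

\begin{defi}[good sequence]
  A sequence~$(X_i)_{i}$ of connected Kan complexes is \emph{good} if
  for all such local systems~$(A_i)_i$ and each~$j \in \N$ the
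  sequence $(\dim H_j(X_i;A_i))_i$ is bounded and $\theta$ is bijective.
\end{defi}

Goodness is invariant under termwise homotopy equivalences. We may
therefore speak of good sequences of connected spaces, and we may use
any Kan models to check this property.

%%%%%%%
\subsection{The fibration lemma}

\begin{lem}[fibration lemma]\label{lem:fibration}
  Let $(F_i \to E_i \to B_i)_i$ be a sequence of fibrations of connected
  spaces. If $(F_i)_i$ and $(B_i)_i$ are good, then so is~$(E_i)_i$.
\end{lem}

\begin{proof}
  We model the fibrations by Kan fibrations between Kan complexes and
  use Dress's construction of the Serre spectral
  sequence~\cite{dress}. For a Kan fibration~$E \to B$ and
  an $a$-simplex~$\sigma$ of~$B$, let $F^\sigma$ be the Kan complex
  whose $b$-simplices are the maps~$\Delta^a \times \Delta^b \to E$
  lying over~$\sigma$. It is homotopy equivalent to the fibre. For a
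  local system~$A$ on~$E$, the groups
  \[ D_{a,b}(E) := \bigoplus_{\sigma \in B_a} C_b(F^\sigma;A)
  \]
  form a double complex; here, $A$ is pulled back by evaluation at the
  first vertex of~$\Delta^a$. The inclusion
  of~$D_{*,0}(E) = C_*(E;A)$ into the total complex is a
  quasi-isomorphism. Taking homology in the second variable gives the
  chain complex of~$B$ with coefficients in the local
  system~$\sigma \mapsto H_b(F^\sigma;A)$.

  Let $A_i$ be local systems of bounded dimension on the~$E_i$. As the
  fibres are good, for each~$b$ the local
  systems~$\mathcal H_{b,i} := H_b(F_i;A_i)$ on~$B_i$ have bounded
  dimension. As the bases are good, the groups
  $H_a(B_i;\mathcal H_{b,i})$ have bounded dimension, and hence so do
  the groups~$H_j(E_i;A_i)$.

  Because $\Delta^a \times \Delta^b$ is finite, for a
  simplex~$\sigma = [(\sigma_i)_i]$ of~$B_\U$ the complex~$F^\sigma$
  is the ultraproduct of the~$F^{\sigma_i}$. As in~\eqref{eq:theta},
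  we obtain a map of first quadrant double complexes
  \[ D_{*,*}(E_\U) \longrightarrow \prod\nolimits_\U D_{*,*}(E_i).
  \]
  On the first pages of the spectral sequences, it is the composition
  \[ \bigoplus_{\sigma} H_b(F^\sigma;A_\U)
     \longrightarrow
     \bigoplus_{\sigma} \prod\nolimits_\U H_b(F^{\sigma_i};A_i)
     \longrightarrow
     \prod\nolimits_\U C_a(B_i;\mathcal H_{b,i}).
  \]
  The left map is bijective, since the fibres are good. The right map
  is the chain map~\eqref{eq:theta} for~$(B_i,\mathcal H_{b,i})_i$; it
  is a quasi-isomorphism, since the bases are good. Thus, the map is
  bijective on the second pages, and so on total homology. On total
  homology, it coincides with~$\theta$.
\end{proof}

%%%%%%%
\subsection{The linearisation lemma}

If the homology is finite, then arbitrary bounds on fillings can be
improved to linear ones.

\begin{lem}[linearisation lemma]\label{lem:linear}
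  Let $n, L \in \N$ and let $\Phi \colon \N \longrightarrow \N$ be
  increasing. Let $X$ be a simplicial set such that for all~$j \leq n$:
  \begin{itemize}
  \item The group~$H_j(X;\F_p)$ has at most~$L$ elements, and each of
    them contains a cycle of norm at most~$L$.
  \item Every null-homologous~$c \in C_j(X;\F_p)$ satisfies
    $\fil(c) \leq \Phi(|c|)$.
  \end{itemize}
  Then $C_*(X;\F_p)$ satisfies \UBC n, with a constant that depends only
  on $n$, $p$, $L$, and~$\Phi$.
\end{lem}

\begin{proof}
  We write~$C_* := C_*(X;\F_p)$ and fix a representative of norm at
  most~$L$ in each homology class. In this proof, ``bounded'' means
  bounded in terms of $n$, $p$, $L$, and~$\Phi$. For~$j \leq n$, we
  construct linear maps~$r_j \colon C_j \longrightarrow C_j$ and
  $h_j \colon C_j \longrightarrow C_{j+1}$ with
  \begin{equation}\label{eq:homotopy}
    \id - r_j = \partial \circ h_j + h_{j-1} \circ \partial
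  \end{equation}
  such that $h_j$ has bounded operator norm and the image of~$r_j$
  consists of a bounded number of chains of bounded norm. We start
  with~$r_{-1} = h_{-1} = 0$.

  Suppose that $r_{j-1}$ and $h_{j-1}$ are given. For each boundary~$e$
  in the image of~$r_{j-1}$, we fix a minimal filling~$w_e$; it has
  bounded norm. Let $\sigma$ be a $j$-simplex. The
  chain~$y := \sigma - h_{j-1}(\partial \sigma)$ has bounded norm, and
  Equation~\eqref{eq:homotopy} in degree~$j-1$ shows that
  \[ e := \partial y = r_{j-1}(\partial \sigma).
  \]
  Let $z$ be the chosen representative of the class of the
  cycle~$y - w_e$. We set $r_j(\sigma) := w_e + z$, and we let
  $h_j(\sigma)$ be a minimal filling of~$y - w_e - z$. Then
  Equation~\eqref{eq:homotopy} holds and $h_j$ has bounded norm. On
  simplices, $r_j$ takes a bounded number of values, each of bounded
  norm. As $\F_p$ is finite, the same is true on all of~$C_j$. This
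  completes the induction.

  Now let $c \in C_n$ be a non-zero null-homologous cycle. Then
  $c = r_n(c) + \partial h_n(c)$. In particular, $r_n(c)$ is
  null-homologous and
  \[ \fil(c) \leq \Phi\bigl(|r_n(c)|\bigr) + \|h_n\| \cdot |c|.
  \]
  The first summand is bounded and $|c| \geq 1$, which proves the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{UBC for $\F_p$-coefficients}\label{sec:fp}

%%%%%%%
\subsection{Eilenberg--MacLane spaces}

We recall that $K(V,j)$ has trivial reduced $\F_p$-homology whenever
multiplication by~$p$ is bijective on the abelian group~$V$.

\begin{lem}\label{lem:em}
  The sequence~$(K(G_i,j))_i$ is good in each of the following cases:
  \begin{enumerate}
  \item All~$G_i$ are cyclic and $j \geq 1$.
  \item The~$G_i$ have bounded size and $j = 1$.
  \item The~$G_i$ are finitely generated abelian groups,
    $\dim (G_i \otimes \F_p)$ is bounded, and $j \geq 2$.
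  \end{enumerate}
\end{lem}

\begin{proof}
  \emph{Ad~(1).} We begin with the constant sequence given by a
  simplicial abelian group~$X$ of type~$K(\Z,j)$. The
  group~$V := \Z_\U/\Z$ is torsion-free. It is also divisible: If we
  divide a sequence of integers by~$m \in \N_{>0}$, then the
  remainder is constant on a set in~$\U$. The diagonal embedding leads
  to a fibration
  \[ X \longrightarrow X_\U \longrightarrow X_\U/X = K(V,j).
  \]
  Up to isomorphism, $X$ carries only finitely many local systems of
  each finite dimension. So we may assume that the~$A_i$ are all equal
  to some~$A$; then $A_\U$ restricts to~$A$ on~$X$. The
  groups~$H_b(X;A)$ are finite. In particular, if $j=1$, the divisible
  group~$V$ acts trivially on them. By the Serre spectral sequence,
  $H_*(X;A) \longrightarrow H_*(X_\U;A_\U)$ is bijective. Its
  composition with~$\theta$ is, in each degree, the diagonal map of a
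  finite group into its ultrapower, which is bijective as well. Hence,
  the sequence is good.

  For finite cyclic groups, we apply the fibration lemma
  (Lemma~\ref{lem:fibration}) to the fibrations
  \[ K(\Z,j) \longrightarrow K(\Z/m_i,j) \longrightarrow K(\Z,j+1).
  \]
  Every sequence of cyclic groups is of one of these two types on a
  set in~$\U$.

  \emph{Ad~(2).} If the~$G_i$ have bounded order, we may assume that
  the groups and the coefficients are independent of~$i$. The nerve is
  finite in each degree, and so the map~\eqref{eq:theta} is bijective.
  The general case follows from this and~(1), by applying the fibration
  lemma along subnormal series.

  \emph{Ad~(3).} Each~$G_i$ is the product of a bounded number of cyclic
  groups and a finite abelian group~$T_i$ of order prime to~$p$.
  Multiplication by~$p$ is bijective on the~$T_i$ and on~$T_\U$. As all
  local systems on~$K(T_i,j)$ are trivial, $(K(T_i,j))_i$ is good. We
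  conclude with~(1) and the fibration lemma.
\end{proof}

%%%%%%%
\subsection{Proof of Theorem~\ref{mainthm:fp}}

\emph{Comparison step:} We show that every sequence~$(M_i)_i$ of
connected CW-complexes of $p$-size at most~$s$ is good.

The groups~$\pi_j(\ucov M_i)$ are finitely generated by Serre's
theorem. Moreover, for each~$j$, the dimension
of~$\pi_j(\ucov M_i) \otimes \F_p$ is bounded. Indeed, let $W_{j,i}$
be the $(j-1)$-connected cover of~$\ucov M_i$, so that
$W_{2,i} = \ucov M_i$. If the $\F_p$-Betti numbers of the~$W_{j,i}$
are bounded in each degree, then
$\pi_j(\ucov M_i) \otimes \F_p \cong H_j(W_{j,i};\F_p)$ has bounded
dimension. This bounds the $\F_p$-Betti numbers of the fibres in
\[ K\bigl(\pi_j(\ucov M_i), j-1\bigr)
   \longrightarrow W_{j+1,i} \longrightarrow W_{j,i},
\]
and thus those of the~$W_{j+1,i}$. The claim follows by induction.

By Lemma~\ref{lem:em}(3) and the fibration lemma, for each~$m$ the
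sequence of $m$-th Postnikov stages of the~$\ucov M_i$ is good. The
maps to these stages, and also their ultraproduct, are
$(m+1)$-connected. So they induce isomorphisms on homology up to
degree~$m$. As $m$ is arbitrary, $(\ucov M_i)_i$ is good. Finally, we
apply Lemma~\ref{lem:em}(2) and the fibration lemma to
\[ \ucov M_i \longrightarrow M_i \longrightarrow K\bigl(\pi_1(M_i),1\bigr).
\]

\emph{Boundedness step:} Let $j, N \in \N$. We claim that the following
quantities are bounded as $M$ ranges over all connected CW-complexes
of $p$-size at most~$s$:
\begin{itemize}
\item the dimension of~$H_j(M;\F_p)$,
\item the minimal norms of representatives of classes
  in~$H_j(M;\F_p)$,
\item the filling norms of null-homologous $j$-cycles of norm at
  most~$N$.
\end{itemize}
Otherwise, there is a sequence~$(M_i)_i$, with classes~$\alpha_i$ or
cycles~$c_i$ in the last two cases, along which the quantity tends
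to~$\infty$. In the first case, this directly contradicts goodness. In
the second case, surjectivity of~$\theta$ provides representatives of
the~$\alpha_i$ of bounded norm. In the third case, $(c_i)_i$ is the
image of a chain~$c$ under the injective chain map~\eqref{eq:theta}.
So $c$ is a cycle and $\theta([c]) = 0$. By injectivity of~$\theta$,
the cycle~$c$ has a filling, and this gives fillings of the~$c_i$ of
bounded norm. Since all sets in~$\U$ are infinite, we reach a
contradiction in each case.

\emph{Linearisation step:} The second bound is part~(2) of the theorem.
The three bounds for~$j \leq n$ are the hypotheses of the linearisation
lemma (Lemma~\ref{lem:linear}), with $L$ and~$\Phi$ depending only on
$n$, $s$, and~$p$. This proves part~(1). \qed

%%%%%%%
\subsection{Groups of infinite rank}

\begin{prop}\label{prop:infrank}
  Let $M$ be an aspherical CW-complex with fundamental
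  group~$\bigoplus_\N \Z/p$. Then $C_*(M;\F_p)$ does \emph{not} satisfy
  \UBC 2.
\end{prop}

\begin{proof}
  Let $\Sigma$ be the oriented closed surface of genus~$g \geq 1$, as a
  $\Delta$-complex with $4g-2$ triangles, and let $z$ be its fundamental
  cycle. Let $L \subset H^1(\Sigma;\F_p)$ be a Lagrangian subspace for
  the cup product. A basis of~$L$ defines a map
  \[ f \colon \Sigma \longrightarrow K\bigl((\Z/p)^g,1\bigr)
     \longrightarrow M
  \]
  with~$f^*H^1(M;\F_p) = L$. The group~$H^2((\Z/p)^g;\F_p)$ is spanned
  by products and Bocksteins of classes of degree~$1$, and all of these
  pull back to~$0$ on~$\Sigma$. Hence, $f_*z$ is null-homologous.

  \emph{Assume} that \UBC 2 holds. Then $f_*z = \partial b$
  with~$|b| = O(g)$. The simplices of~$b$, the images of the simplices
  of~$\Sigma$, and all their faces form a $\Delta$-complex~$Y$ of
  dimension at most~$3$ with $O(g)$ simplices. The image
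  of~$H^1(Y;\F_p)$ in~$H^1(\Sigma;\F_p)$ contains~$L$. It is isotropic,
  because $f_*z$ bounds in~$Y$. So this image equals~$L$. Therefore, $L$
  is determined by the combinatorial type of the
  map~$\Sigma \longrightarrow Y$. There are only $\exp(O(g \log g))$
  such types, but at least $p^{g(g+1)/2}$ Lagrangians. For large~$g$,
  this is a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Integral fillings on spheres}\label{sec:spheres}

%%%%%%%
\subsection{The relation lemma}

Small integral fillings force small linear relations between periods.
For~$m \geq 2$ and~$a \in \Z^m$, we write
\[ \varrho(a) := \min \bigl\{ |r|_\infty \bigm|
   r \in \Z^m \setminus \{0\},\ r \cdot a = 0 \bigr\}.
\]
Successive reduction modulo~$t$ shows that
$\varrho(1,t,\dots,t^{m-1}) \geq t$ for all~$t \in \N_{\geq 2}$.

\begin{lem}[relation lemma]\label{lem:relation}
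  Let $Z$ be a finite $\Delta$-complex, let $z$ be an integral
  simplicial $n$-cycle on~$Z$, and let $d_1,\dots,d_m \in H^k(Z;\Q)$,
  where $k \geq 1$ and $m \geq 2$. Suppose that some cup product of
  these classes evaluates non-trivially on~$z$. Then there is a
  constant~$C \geq 2$ such that: If $f \colon Z \longrightarrow M$ is
  continuous, $f_*z$ is null-homologous, and $u \in H^k(M;\Q)$ satisfies
  $f^*u = \sum_{i=1}^m a_i \cdot d_i$ with~$a \in \Z^m$, then
  \[ \varrho(a) \leq C^{\fil(f_*z) + 1}.
  \]
\end{lem}

\begin{proof}
  Let $b$ be a minimal filling of~$f_*z$ and let $N := |b| + 1$. The
  constants $C_1,C_2,C_3$ below depend only on~$Z$, $n$, and~$k$. Let
  $Y$ be the $\Delta$-complex formed by the singular simplices of~$b$,
  the $f$-images of the simplices of~$Z$, and all their faces. It has at
  most $C_1 \cdot N$ simplices. Let $V$ be the image
  of~$H^k(Y;\Q) \longrightarrow H^k(Z;\Q)$. Since $f$ factors
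  through~$Y$, we have~$f^*u \in V$. Since $f_*z$ bounds in~$Y$, all
  products of elements of~$V$ vanish on~$z$. Thus, at least one~$d_i$
  does not lie in~$V$.

  The $k$-cocycles on~$Y$ are the kernel of an integral matrix with at
  most $C_1 \cdot N$ rows, each of $\ell^1$-norm at most~$k+2$. All
  minors of this matrix have absolute value at
  most~$(k+2)^{C_1 \cdot N}$. By Cramer's rule, the kernel is spanned by
  integral vectors whose entries obey the same bound.

  We identify~$H^k(Z;\Q)$ with~$\Q^\ell$ by evaluating on a fixed basis
  of~$H_k(Z;\Q)$ that consists of integral cycles. Then $V$ is spanned
  by integral vectors of sup-norm at most~$C_2^N$. As $\ell$ is fixed,
  a second application of Cramer's rule shows that the annihilator
  of~$V$ is spanned by integral linear forms with coefficients bounded
  by~$C_3^N$. One of these forms, say~$\lambda$, is non-zero on
  some~$d_i$. We have
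  \[ \sum_{i=1}^m a_i \cdot \lambda(d_i) = \lambda(f^*u) = 0.
  \]
  Multiplying by a common denominator of the coordinates
  of~$d_1,\dots,d_m$ gives a non-trivial integral relation of the
  required size.
\end{proof}

%%%%%%%
\subsection{The circle}

Let $T^n := \R^n/\Z^n$ and let $z_n \in C_n(T^n;\Z)$ be the fundamental
cycle given by the standard subdivision of the cube into $n!$
simplices. For~$a \in \Z^n$, we define
\[ f_a \colon T^n \longrightarrow S^1 = \R/\Z, \quad x \longmapsto a \cdot x,
   \qquad\text{and}\qquad c(a) := (f_a)_* z_n.
\]
Then $|c(a)| \leq n!$, and $c(a)$ is null-homologous if~$n \geq 2$.

\begin{prop}[integral fillings on the circle]\label{prop:circle}
  For each~$n \in \N_{\geq 2}$ there is a~$K \in \R_{>0}$ such that
  all~$a \in \Z^n$ satisfy
  \[ \frac1K \cdot \log \varrho(a) - 1
     \leq \fil\bigl(c(a)\bigr)
     \leq K \cdot \bigl(\log \varrho(a) + 1\bigr).
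  \]
  In particular, $C_*(S^1;\Z)$ does \emph{not} satisfy \UBC n.
\end{prop}

\begin{proof}
  The lower bound is the relation lemma for~$Z = T^n$ and the standard
  basis of~$H^1(T^n;\Q)$. As $\varrho$ is unbounded, \UBC n fails.

  For the upper bound, let
  $i_1, i_2 \colon T^n \longrightarrow T^2 \times T^2 \times T^{n-2}$ be
  the inclusions that use the first and the second factor~$T^2$,
  respectively. The class of $w := (i_1)_* z_n + (i_2)_* z_n$ is
  invariant under the action of~$\Symp_4(\Z)$ on the first four
  coordinates, and the function~$g \mapsto \fil(g_*w - w)$ is
  subadditive. By a theorem of Lubotzky, Mozes, and
  Raghunathan~\cite{lmr}, the word length of~$g \in \Symp_4(\Z)$
  is~$O(1 + \log\|g\|)$. Taking $g = A \oplus \id$ and projecting back
  to~$T^n$ shows that
  \[ \fil(A_* z_n - z_n) = O\bigl(1 + \log \|A\|\bigr)
  \]
  for all~$A \in \SL_2(\Z)$, acting on the first two coordinates.
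  Permutations of the coordinates preserve~$z_n$ up to sign, and so the
  same holds for every pair of coordinates.

  Let $r$ be a relation for~$a$ with~$|r|_\infty = \varrho(a)$. Then $r$
  is primitive. Taking successive greatest common divisors, we find a
  product~$B$ of $n-1$ such matrices, each with entries bounded
  by~$\varrho(a)$, that maps the first basis vector to~$r$. Hence,
  $\fil(B_* z_n - z_n) = O(1 + \log \varrho(a))$. The map~$f_a \circ B$
  factors through the projection~$T^n \longrightarrow T^{n-1}$, and the
  image of~$z_n$ in~$T^{n-1}$ is a null-homologous cycle that does not
  depend on~$a$. Therefore, $(f_a \circ B)_* z_n$ has bounded filling
  norm, and the upper bound follows.
\end{proof}

%%%%%%%
\subsection{Higher-dimensional spheres}

\begin{prop}\label{prop:sphere}
  Let $q \colon M' \longrightarrow M$ be a finite regular covering, let
  $k \geq 2$, and let $g \colon S^k \longrightarrow M'$ be a map that is
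  non-trivial on~$H_k(\,\cdot\,;\Q)$. Then $C_*(M;\Z)$ does \emph{not}
  satisfy \UBC{2k}.
\end{prop}

\begin{proof}
  We triangulate~$P := (S^k \times S^k) \mathbin{\#} (S^k \times S^k)$
  and denote the fundamental cycle by~$z_P$. Up to homotopy, $P$ is a
  wedge of four $k$-spheres with a $2k$-cell attached along the sum of
  Whitehead products~$[\iota_1,\iota_2] + [\iota_3,\iota_4]$. Let
  $x_1,\dots,x_4 \in H^k(P;\Q)$ be dual to these spheres.
  For~$t \in \N_{\geq 2}$, the vector~$a := (1,t^3,t^2,-t)$ satisfies
  $a_1 a_2 + a_3 a_4 = 0$. By bilinearity of the Whitehead product,
  there is a map~$\varphi_t \colon P \longrightarrow S^k$ of
  degree~$a_i$ on the $i$-th sphere. The cycle
  \[ c_t := (q \circ g \circ \varphi_t)_* z_P \in C_{2k}(M;\Z)
  \]
  has norm at most~$|z_P|$. It is null-homologous, as it comes
  from~$S^k$.

  Let $G$ be the deck transformation group and let $Z := G \times P$,
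  with fundamental cycle~$z$. We define~$f \colon Z \longrightarrow M'$
  by~$\tau \circ g \circ \varphi_t$ on the component of~$\tau \in G$.
  Then $f_*z$ is the transfer of~$c_t$, whence
  $\fil(f_*z) \leq |G| \cdot \fil(c_t)$. We choose a
  class~$u \in H^k(M';\Q)$ that is non-zero on~$g_*[S^k]$ and set
  \[ \lambda_\tau := \bigl\langle u, (\tau \circ g)_*[S^k] \bigr\rangle,
     \qquad
     d_i := (\lambda_\tau \cdot x_i)_{\tau \in G} \in H^k(Z;\Q).
  \]
  These classes are independent of~$t$, and
  \[ f^*u = \sum_{i=1}^4 a_i \cdot d_i,
     \qquad
     \langle d_1 \cup d_2, z \rangle
     = \pm \sum_{\tau \in G} \lambda_\tau^2 \neq 0.
  \]
  The relation lemma gives
  $t \leq \varrho(a) \leq C^{|G| \cdot \fil(c_t) + 1}$. So the filling
  norms of the~$c_t$ are unbounded.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Integral UBC and linear representations}\label{sec:linear}

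%%%%%%%
\subsection{Generic commuting pairs}

For groups such as~$\SL_3(\Z)$, no finite covering has non-trivial
first rational cohomology. We then replace periods by eigenvalues.

\begin{prop}\label{prop:linear}
  Let $M$ be a path-connected space, let $F$ be a field, and let
  $\psi \colon \pi_1(M) \longrightarrow \GL_d(F)$ be a representation.
  Suppose that some~$\psi(\gamma)$ has an eigenvalue that is not a root
  of unity. Then $C_*(M;\Z)$ does \emph{not} satisfy \UBC 2.
\end{prop}

\begin{proof}
  Adding the character~$(\det \psi)^{-1}$, we may assume that $\psi$
  takes values in~$\SL_d(F)$. Let $\Omega$ be an algebraic closure of
  the rational function field~$F(s,t)$. After replacing~$\gamma$ by a
  power, the Zariski closure~$H \subset \SL_d(\Omega)$ of the group
  generated by~$g := \psi(\gamma)$ is connected. The group~$H$ is
  commutative and not unipotent; so it contains a non-trivial torus.
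  For~$x,y \in H$, the chain
  \[ w(x,y) := [x|y] - [y|x]
  \]
  is a cycle in the bar complex of~$\SL_d(\Omega)$. Its
  class~$x \star y$ is additive in each variable, being the image
  of~$x \wedge y \in \Lambda^2 H \cong H_2(H;\Z)$.

  \emph{Assume} that $C_*(M;\Z)$ satisfies \UBC 2 with constant~$K$. We
  first show that $x \star y = 0$ for all~$x,y \in H$. Choosing paths
  from the basepoint to all points of~$M$ and applying~$\psi$, we obtain
  a simplicial map from the singular simplicial set of~$M$ to the nerve
  of~$\SL_d(\Omega)$. We push the cycle~$c(i,j)$ on~$S^1$ to~$M$ along a
  loop that represents~$\gamma$. The result is null-homologous, has norm
  at most~$2$, and maps to~$w(g^i,g^j)$. Hence,
  \[ E := \bigl\{ (x,y) \in H \times H \bigm|
     \text{$w(x,y)$ bounds a chain of norm at most~$2K$} \bigr\}
  \]
  contains all pairs~$(g^i,g^j)$ and thus is Zariski dense
  in~$H \times H$.

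  The set~$E$ is constructible: For chains of norm at most~$2K$ there
  are only finitely many patterns of signs and of cancellations between
  faces, each pattern is described by polynomial equations, and
  Chevalley's theorem applies. Therefore, $E$ contains a non-empty open
  set~$U$. Every element of~$H$ is a product of two elements of any
  given non-empty open subset of~$H$. So, if $x$ lies in the projection
  of~$U$ to the first factor, then $x \star y = 0$ for all~$y \in H$.
  The same argument in the first variable gives~$x \star y = 0$ for
  all~$x,y \in H$.

  On the other hand, let
  $\lambda \colon \Omega^\times \longrightarrow H$ be a non-trivial
  cocharacter, with weights~$m_1,\dots,m_d \in \Z$. By the formula for
  commuting diagonal matrices~\cite[\S\,8]{milnork}, the image
  of~$\lambda(s) \star \lambda(t)$
  in~$H_2(\SL(\Omega);\Z) \cong K_2(\Omega)$ is, in additive notation,
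  \[ \pm (m_1^2 + \dots + m_d^2) \cdot \{s,t\}.
  \]
  It remains to see that the symbol~$\{s,t\}$ has infinite order. Let
  $v \colon \Omega^\times \longrightarrow \Q^2$ be a valuation that
  extends the lexicographic valuation on~$F(s,t)$ with $v(s) = (1,0)$
  and~$v(t) = (0,1)$. For~$x \neq 0,1$, either $v(x) = v(1-x)$ or one of
  these values is zero. By Matsumoto's theorem~\cite[\S\,11]{milnork},
  the assignment $\{x,y\} \mapsto \det(v(x),v(y))$ thus defines a
  homomorphism~$K_2(\Omega) \longrightarrow \Q$. It maps~$\{s,t\}$
  to~$1$. Hence, $\lambda(s) \star \lambda(t) \neq 0$, which is a
  contradiction.
\end{proof}

\begin{lem}\label{lem:rep}
  Let $\Gamma$ be an infinite finitely generated group that is
  elementary amenable or linear. Then $\Gamma$ has a representation as
  in Proposition~\ref{prop:linear}.
\end{lem}

\begin{proof}
  If a subgroup of finite index admits an epimorphism~$\varphi$
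  onto~$\Z$, then we induce the character~$2^\varphi$ to~$\Gamma$. In
  this representation, $2$ occurs as an eigenvalue.

  Infinite finitely generated elementary amenable groups have such a
  subgroup, by transfinite induction over their construction. This is
  clear for abelian groups, and a finitely generated directed union
  equals one of its members. In an extension, either the quotient is
  infinite, or the kernel is infinite, finitely generated, and of finite
  index.

  Now let $\Gamma \subset \GL_d(F)$, where we may take~$F$ to be a
  finitely generated field. Suppose that all eigenvalues are roots of
  unity. Only finitely many roots of unity have degree at most~$d$
  over~$F$. So, on each composition factor over the algebraic closure,
  the trace takes finitely many values, and $\Gamma$ acts through a
  finite group by Burnside's theorem. Thus, $\Gamma$ has a unipotent
  subgroup of finite index. This subgroup is infinite, finitely
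  generated, and nilpotent, and so it maps onto~$\Z$.
\end{proof}

%%%%%%%
\subsection{Proof of Theorem~\ref{mainthm:z}}

If $\pi_1(M)$ is infinite, then \UBC 2 fails by Lemma~\ref{lem:rep} and
Proposition~\ref{prop:linear}.

Suppose that $\pi_1(M)$ is finite and that $k \geq 2$ is minimal such
that $\pi_k(M)$ is infinite. As $\ucov M$ is of finite type, $\pi_k(M)$
is finitely generated. The rational Hurewicz theorem provides a
map~$S^k \longrightarrow \ucov M$ that is non-trivial
on~$H_k(\,\cdot\,;\Q)$. By Proposition~\ref{prop:sphere}, \UBC{2k}
fails.

Finally, suppose that all homotopy groups of~$M$ are finite. The
singular simplicial set of~$M$ deformation retracts onto a minimal Kan
complex~$X$~\cite[\S\,9]{may}. In~$X$, at most $|\pi_j(M)|$ simplices
of dimension~$j$ have the same faces. So $X$ is finite in each degree.
The retraction~$r$ and the simplicial homotopy give a chain
homotopy~$h$ with~$\|h_n\| \leq n+1$ and
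$c = r_*c + \partial h_n(c)$ for all $n$-cycles~$c$. The
complex~$C_*(X;\Z)$ satisfies \UBC n: The $n$-boundaries form a free
abelian group of finite rank, so $\partial$ has a linear section on
them, and such a section is bounded. Hence, also $C_*(M;\Z)$ satisfies
\UBC n. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application: $\F_p$-simplicial volume and glueings}\label{sec:glueing}

For an oriented compact manifold~$W$, possibly disconnected, let
$\svp{W,\partial W}$ be the minimal norm of a relative fundamental cycle
with $\F_p$-coefficients. The following estimate applies in particular
to tori, because $T^d$ has $p$-size at most~$d$. The boundary is not
required to be $\pi_1$-injective.

\begin{prop}[glueing estimate]\label{prop:glueing}
  Let $n \geq 2$ and let $W$ be an oriented compact smooth $n$-manifold
  all of whose boundary components have $p$-size at most~$s$. Let $M$ be
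  a closed connected manifold that is obtained by identifying these
  components in pairs through orientation-reversing homeomorphisms. Then
  \[ \svp M \leq \bigl(1 + (n+1) \cdot K(n-1,s,p)\bigr)
     \cdot \svp{W,\partial W}.
  \]
\end{prop}

\begin{proof}
  Let $c \in C_n(M;\F_p)$ be the image of a minimal relative fundamental
  cycle of~$W$. Then $\partial c = \sum_N c_N$, where $N$ runs through
  the glueing hypersurfaces and $c_N$ is the difference of two
  fundamental cycles of~$N$. Thus, $c_N$ is null-homologous in~$N$, and
  $\sum_N |c_N| \leq (n+1) \cdot |c|$. Theorem~\ref{mainthm:fp} provides
  fillings~$b_N$ in~$N$ with~$|b_N| \leq K(n-1,s,p) \cdot |c_N|$. The
  cycle~$c - \sum_N b_N$ represents the local orientation at the points
  outside of the hypersurfaces. So it is a fundamental cycle of~$M$, and
  it satisfies the claimed bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor:hyp}]
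  Geodesic straightening turns a minimal $\F_p$-fundamental cycle into a
  fundamental cycle that consists of at most $\svp M$ straight
  simplices. These simplices cover~$M$, because the complement of a
  point has trivial third homology. Each of them has volume at
  most~$v_3$. This gives the lower bound.

  By a theorem of J\o rgensen and Thurston~\cite{kr}, the manifold~$M$
  is a Dehn filling of a compact manifold~$W_0$ that has a triangulation
  with at most $C \cdot \vol(M)$ tetrahedra, where $C$ is universal. The
  number of boundary tori is at most the number of triangles. Let $W$ be
  the disjoint union of~$W_0$ and the filling solid tori. Then
  $\svp{W,\partial W}$ is at most a universal multiple of~$\vol(M)$, and
  Proposition~\ref{prop:glueing} gives the upper bound.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application: lower curvature bounds}\label{sec:curv}

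%%%%%%%
\subsection{Equivariant nerves}

In the next lemma, it is essential that the constant in
Theorem~\ref{mainthm:fp} does not depend on the individual space.

\begin{lem}[nerve lemma]\label{lem:nerve}
  For all~$n,s \in \N$ there is a constant~$C = C(n,s,p)$ with the
  following property: Let $M$ be an oriented closed connected aspherical
  smooth $n$-manifold with fundamental group~$\Gamma$. Let $Y$ be an
  ordered simplicial complex with an order-preserving $\Gamma$-action
  that has $N$ orbits of simplices and stabilisers of size at most~$s$.
  If there is a continuous $\Gamma$-map~$\ucov M \longrightarrow Y$,
  then
  \[ \svp M \leq C \cdot N.
  \]
\end{lem}

\begin{proof}
  We consider the double complex
  \[ D_{a,b} := C_a(Y;\F_p) \otimes_{\F_p\Gamma} C_b(\ucov M;\F_p)
     \cong \bigoplus_{\sigma} C_b(\Gamma_\sigma \backslash \ucov M;\F_p),
  \]
  where we use simplicial chains on~$Y$ and $\sigma$ runs through
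  representatives of the orbits of $a$-simplices. We equip it with the
  sum of the norms. The differential~$\partial'$ in the first variable
  has norm at most~$a+1$ on~$D_{a,b}$. The differential~$\partial''$ in
  the second variable is, up to sign, the singular boundary operator on
  each summand. The spaces~$\Gamma_\sigma \backslash \ucov M$ are
  aspherical, and so Theorem~\ref{mainthm:fp} applies to them. Let $K$
  be a constant that works in all degrees up to~$n$.

  The total complex computes the homology
  of~$\Gamma \backslash (Y \times \ucov M)$. The projection of this
  space to~$M$ corresponds to the
  augmentation~$D_{0,*} \longrightarrow C_*(M;\F_p)$, and the given
  $\Gamma$-map provides a section of the projection. Hence, there is a
  total cycle~$(x_0,\dots,x_n)$ with~$x_a \in D_{a,n-a}$ such that the
  augmentation maps~$x_0$ to a fundamental cycle of~$M$.

  For~$a = n, n-1, \dots, 0$, we change this cycle within its homology
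  class so that $|x_a| \leq C_a \cdot N$, where $C_a$ depends only on
  $n$, $s$, and~$p$. We start with~$x_{n+1} := 0$ and~$C_{n+1} := 0$.
  The cycle condition shows that
  \[ |\partial'' x_a| = |\partial' x_{a+1}|
     \leq (a+2) \cdot C_{a+1} \cdot N.
  \]
  Applying Theorem~\ref{mainthm:fp}(1) in each summand, we find
  a~$y \in D_{a,n-a}$ with $\partial'' y = \partial'' x_a$
  and~$|y| \leq K \cdot |\partial'' x_a|$. By
  Theorem~\ref{mainthm:fp}(2), we can write
  \[ x_a - y = z + \partial'' w
     \quad\text{with}\quad |z| \leq K \cdot N.
  \]
  Subtracting the total boundary of~$w$ replaces~$x_a$ by~$y+z$ and
  otherwise only changes~$x_{a-1}$. So we can take
  $C_a := K \cdot ((a+2) \cdot C_{a+1} + 1)$. In the end, we obtain
  $\svp M \leq |x_0| \leq C_0 \cdot N$.
\end{proof}

%%%%%%%
\subsection{The generalised Margulis lemma}

We use the following consequence of the work of Kapovitch and
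Wilking~\cite[Theorem~1]{kw}.

\begin{thm}[generalised Margulis lemma]\label{thm:margulis}
  For each~$n \in \N_{\geq 2}$ there are $\varepsilon \in (0,1)$
  and~$d \in \N$ such that: If $M$ is a closed connected Riemannian
  $n$-manifold with $\Ric \geq -(n-1)$ and $x \in \ucov M$, then
  \[ \Gamma(x) := \bigl\langle \gamma \in \pi_1(M) \bigm|
     \operatorname{dist}(x,\gamma \cdot x) < \varepsilon \bigr\rangle
  \]
  has a nilpotent subgroup of index at most~$d$ that admits a subnormal
  series of length at most~$n$ with cyclic factors.
\end{thm}

By Remark~\ref{rem:size}, the size of~$\Gamma(x)$ is thus bounded in
terms of~$n$.

%%%%%%%
\subsection{Proof of Theorem~\ref{mainthm:curv}}

Let $\varepsilon$ be as in Theorem~\ref{thm:margulis}, let
$\delta := \varepsilon/2$, and let $\Gamma := \pi_1(M)$.

\emph{Ad~(1).} We choose a maximal $\delta$-separated subset of~$M$ and
lifts $x_1,\dots,x_\ell \in \ucov M$ of its points. By the
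Bishop--Gromov inequality, there is a~$P \in \N$, depending only
on~$n$, that bounds the cardinality of $\delta$-separated sets in balls
of radius~$1$ in~$M$ and in~$\ucov M$. In particular,
$\ell \leq P \cdot \cov(M)$.

For~$i \in \{1,\dots,\ell\}$ and a
coset~$\gamma\Gamma(x_i) \in \Gamma/\Gamma(x_i)$, we consider the open
$\delta$-neighbourhood of the set~$\gamma\Gamma(x_i) \cdot x_i$; we call
the points of the latter set its \emph{centres}. These neighbourhoods
form a $\Gamma$-invariant cover of~$\ucov M$. Centres of members with
different indices~$i$ have distance at least~$\delta$. Centres of
different members with the same index have distance at
least~$\varepsilon = 2\delta$, by definition of~$\Gamma(x_i)$. Hence,
the cover is locally finite, and different members with the same index
are disjoint.

Let $Y$ be the nerve of this cover. The indices order the vertices of
each simplex $\Gamma$-invariantly. Each stabiliser is contained in a
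conjugate of some~$\Gamma(x_i)$ and so has size bounded in terms
of~$n$. The partition of unity obtained by normalising the functions
$\max(0, \delta - \operatorname{dist}(\,\cdot\,,
\gamma\Gamma(x_i) \cdot x_i))$ defines a
$\Gamma$-map~$\ucov M \longrightarrow Y$.

It remains to count orbits. After translation, the members of the cover
that span a given simplex have a common point in one of the
balls~$B(x_i,\delta)$. Each of them then has a centre
in~$B(x_i,2\delta)$, and at most $P$ members have this property. So $Y$
has at most $2^P \cdot \ell$ orbits of simplices. The nerve lemma
(Lemma~\ref{lem:nerve}) yields
\[ \svp M \leq C \cdot 2^P \cdot P \cdot \cov(M),
\]
where $C$ depends only on~$n$ and~$p$.

\emph{Ad~(2).} We rescale~$M$ so that its diameter is less
than~$\delta$. Then $\Gamma = \Gamma(x)$ for every~$x \in \ucov M$, and
so the size of~$\Gamma$ is bounded in terms of~$n$. By the splitting
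theorem~\cite{cg}, we have $\ucov M \cong N \times \R^k$, where $N$ is
a closed simply connected manifold of non-negative sectional curvature.
By Gromov's theorem~\cite{gromovbetti}, $\dim H_*(N;\F_p)$ is bounded in
terms of~$n$. Therefore, the $p$-size of~$M$ is bounded in terms of~$n$,
and we can apply Theorem~\ref{mainthm:fp}(2) to the fundamental class.
\qed

\begin{rem}[coefficients and collapsing]\label{rem:sharp}
  In each dimension, integral simplicial volume bounds the order of the
  torsion in homology~\cite{flps}. It is therefore unbounded on
  $3$-dimensional lens spaces and on $3$-dimensional nilmanifolds. The
  former have positive curvature, and the latter carry metrics with
  $\Ric \geq -2$ and~$\cov = 1$. So neither part of
  Theorem~\ref{mainthm:curv} holds over~$\Z$. Moreover, small flat tori
  show that $\cov(M)$ cannot be replaced by~$\vol(M)$ in the first part.
\end{rem}

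%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{abfg} M.~Ab\'ert, N.~Bergeron, M.~Fr\k{a}czyk, D.~Gaboriau.
  \emph{On homology torsion growth}, arXiv:2106.13051.

\bibitem{agolliu} I.~Agol, Y.~Liu.
  \emph{Presentation length and Simon's conjecture},
  J.~Amer.\ Math.\ Soc.~25 (2012), 151--187.

\bibitem{beke} T.~Beke.
  \emph{Isoperimetric inequalities and the Friedlander--Milnor
  conjecture}, arXiv:math/0403426.

\bibitem{bf} F.~Bertolotti, R.~Frigerio.
  \emph{Length functions on mapping class groups and simplicial volumes
  of mapping tori}, arXiv:2205.10846.

\bibitem{bh} F.~Bertolotti, E.~Hadziosmanovic.
  \emph{On the integral simplicial volume of cyclic covers of mapping
  tori}, arXiv:2510.11651.

\bibitem{cg} J.~Cheeger, D.~Gromoll.
  \emph{The splitting theorem for manifolds of nonnegative Ricci
  curvature}, J.~Differential Geom.~6 (1971), 119--128.

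\bibitem{dress} A.~Dress.
  \emph{Zur Spectralsequenz von Faserungen},
  Invent.\ Math.~3 (1967), 172--178.

\bibitem{fl} D.~Fauser, C.~L\"oh.
  \emph{Variations on the theme of the uniform boundary condition},
  arXiv:1703.01108.

\bibitem{flps} R.~Frigerio, C.~L\"oh, C.~Pagliantini, R.~Sauer.
  \emph{Integral foliated simplicial volume of aspherical manifolds},
  Israel J.~Math.~216 (2016), 707--751.

\bibitem{gromovbetti} M.~Gromov.
  \emph{Curvature, diameter and Betti numbers},
  Comment.\ Math.\ Helv.~56 (1981), 179--195.

\bibitem{vbc} M.~Gromov.
  \emph{Volume and bounded cohomology},
  Publ.\ Math.\ IH\'ES~56 (1982), 5--99.

\bibitem{kw} V.~Kapovitch, B.~Wilking.
  \emph{Structure of fundamental groups of manifolds with Ricci
  curvature bounded below}, arXiv:1105.5955.

\bibitem{kr} T.~Kobayashi, Y.~Rieck.
  \emph{A linear bound on the tetrahedral number of manifolds of bounded
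  volume (after J\o rgensen and Thurston)},
  Contemp.\ Math.~560 (2011), 27--42.

\bibitem{loehfp} C.~L\"oh.
  \emph{Simplicial volume with $\F_p$-coefficients}, arXiv:1808.09497.

\bibitem{lmr} A.~Lubotzky, S.~Mozes, M.\,S.~Raghunathan.
  \emph{The word and Riemannian metrics on lattices of semisimple
  groups}, Publ.\ Math.\ IH\'ES~91 (2000), 5--53.

\bibitem{mm} S.~Matsumoto, S.~Morita.
  \emph{Bounded cohomology of certain groups of homeomorphisms},
  Proc.\ Amer.\ Math.\ Soc.~94 (1985), 539--544.

\bibitem{may} J.\,P.~May.
  \emph{Simplicial Objects in Algebraic Topology}, Van Nostrand, 1967.

\bibitem{milnork} J.~Milnor.
  \emph{Introduction to Algebraic $K$-Theory},
  Ann.\ of Math.\ Studies~72, Princeton University Press, 1971.

\bibitem{milnorlie} J.~Milnor.
  \emph{On the homology of Lie groups made discrete},
  Comment.\ Math.\ Helv.~58 (1983), 72--85.

\end{thebibliography}

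\end{document}
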